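\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\overline\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Maximum principles with optimal domain dependence]
{Maximum principles for linear elliptic equations with optimal
dependence on the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the constant in the maximum principle of Kuo and
Trudinger depends on the domain. The diameter is replaced by an explicit
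product of powers of the shortest axes of the convex hull, with a
logarithmic factor at certain critical exponents. For every convex
domain, every dual G{\aa}rding cone and every admissible exponent $q$,
the resulting constant is optimal up to a factor depending only on $n$
and $q$. For $q<n$ we also find the optimal bound at each point. No
uniform ellipticity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded open subset of $\R^n$, $n\ge2$, and let
\begin{equation}\label{L}
 Lu=a^{ij}D_{ij}u
\end{equation}
be an elliptic operator with symmetric coefficient matrix $\A=[a^{ij}]$.
We study functions $u\in C^2(\Omega)\cap C^0(\overline\Omega)$ satisfying
\begin{equation}\label{sub}
 Lu\ge-f\quad\text{in }\Omega,\qquad u\le0\quad\text{on }\partial\Omega.
\end{equation}
The Aleksandrov--Bakel$'$man principle bounds $\sup u$ by the $L^n$ norm
of $f/(\det\A)^{1/n}$, with constant $C(n)|K|^{1/n}$, where $K$ is the
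convex hull of $\Omega$; see \cite[Chapter 9]{GT}. Kuo and Trudinger
\cite{KT} lowered the exponent by confining $\A$ to smaller cones.

To describe these cones, let $S_k(N)$ be the $k$th elementary symmetric
function of the eigenvalues of a symmetric matrix $N$, and set
\begin{gather*}
 \Gamma_k=\{N\mid S_1(N)>0,\dots,S_k(N)>0\},\qquad
 \rho_k(N)=\Big\{S_k(N)\big/\tbinom nk\Big\}^{1/k},\\
 \Gamma_k^*=\{\A\mid \A\cdot N\ge0\ \text{for all }N\in\Gamma_k\},\qquad
 \rho_k^*(\A)=\inf_{N\in\Gamma_k}\frac{\A\cdot N}{n\rho_k(N)}.
\end{gather*}
Throughout we fix $1\le k\le n$ and assume that $\A\in\Gamma_k^*$ and
$\rho_k^*(\A)>0$ in $\Omega$. We write
\[
 g=f^+/\rho_k^*(\A),
\]
which we take to be measurable and extend by zero outside $\Omega$. The
main theorem of \cite{KT} gives
\begin{equation}\label{KT}
 \sup_\Omega u\le C(n,q)(\diam\Omega)^{2-n/q}\|g\|_{L^q(\Omega)}
 \qquad\text{for } k\le q<\infty,\ q>n/2.
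\end{equation}
The range of $q$ is sharp. The constant, however, does not see the shape
of $\Omega$, and our purpose is to find its true size.

For $q$ as in \eqref{KT}, put
\begin{equation}\label{as}
 \alpha=\frac2k-\frac1q,\qquad
 s=\frac{2-n/q}{\alpha}=\frac{k(2q-n)}{2q-k}\in(0,k].
\end{equation}
Given $0<d_1\le d_2\le\cdots$, we write $\pi_0=1$ and
$\pi_l=d_1\cdots d_l$, and we interpolate by $\pi_s=\pi_ld_{l+1}^{s-l}$
for $l<s\le l+1$. For a bounded convex domain $K$, let
$d_1\le\dots\le d_n$ be the semi-axes of its John ellipsoid, that is, the
inscribed ellipsoid of largest volume. Define
\begin{equation}\label{kappa}
 \kappa(K)=
 \begin{cases}
 \pi_s^{\alpha}\Big(1+\log\dfrac{d_{s+1}}{d_s}\Big)^{\theta}
   &\text{if }s\in\{1,\dots,k-1\},\\[2mm]
 \pi_s^{\alpha}&\text{otherwise},
 \end{cases}
\end{equation}
where $\theta=1-s/k$ if $q=k$, and $\theta=1-s/k-1/q$ if $q>k$.

\begin{thm}\label{main}
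Let $k\le q<\infty$, $q>n/2$, and let $\Omega$ lie in a bounded convex
domain $K$. Then every solution of \eqref{sub} satisfies
\begin{equation}\label{est}
 \sup_\Omega u\le C\,\kappa(K)\,
 \Big\|\frac{f^+}{\rho_k^*(\A)}\Big\|_{L^q(\Omega)},
\end{equation}
where $C$ depends only on $n$ and $q$. Conversely, for every bounded
convex domain $\Omega=K$ there are smooth $\A,u,f$ as above with
$\sup u\ge C^{-1}\kappa(K)\|g\|_{L^q(\Omega)}>0$.
\end{thm}

In the principal case $n/2<q=k<n$, the theorem reads
\[
 \big(\sup u^+\big)^k\le C(n)\,d_1\cdots d_{2k-n}
 \Big(1+\log\frac{d_{2k-n+1}}{d_{2k-n}}\Big)^{n-k}\int_\Omega g^k.
\]
For $q=k=n$ we recover the classical constant, while for $s<1$ only the
width of $K$ enters. In all cases
\begin{equation}\label{vol}
 \kappa(K)\le C|K|^{2/n-1/q}.
\end{equation}
Indeed $\pi_s\le\pi_n^{s/n}$, and for integers $s<n$ there is an extra
factor $(d_s/d_{s+1})^{s(n-s)/n}$ on the right, which absorbs the
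logarithm.

We prove the converse assertion at once. Let
$E=\{\sum x_i^2/d_i^2<1\}$ be the John ellipsoid. It suffices to find
$v\in C^\infty(\R^n)$ with
\begin{equation}\label{ex}
 D^2v\in\Gamma_k,\quad v(0)=-1,\quad\{v<0\}\subset E,\quad
 \int_{\{v<0\}}S_k(D^2v)^{q/k}\le C\kappa(K)^{-q}.
\end{equation}
Given such a $v$, take $\A=D\rho_k(D^2v)$. Since $\rho_k$ is concave and
homogeneous, $\A\cdot N\ge\rho_k(N)$ on $\Gamma_k$, with equality at
$N=D^2v$. Hence $\A\in\Gamma_k^*$ and $\rho_k^*(\A)=1/n$. Take
$u=\zeta(-v)$, where $\zeta$ is smooth and convex, vanishes on
$(-\infty,0]$, and satisfies $\zeta'\le1$, $\zeta(1)\ge1/2$. Then
\eqref{sub} holds with $f=\zeta'(-v)\rho_k(D^2v)$, and $u(0)\ge1/2$,
while $\|g\|_{L^q}\le C/\kappa(K)$.

For $l<s\le l+1$, the quadratic $v=\sum x_i^2/\min(d_i,d_{l+1})^2-1$
makes the integral in \eqref{ex} at most $C\pi_s^{-\alpha q}$. This leaves
the case where $s=m\in\{1,\dots,k-1\}$ and $\Lambda=\log(d_{m+1}/d_m)$ is
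large. Here, and whenever an integer $m$ is fixed below, we write
\begin{equation}\label{split}
 x=(t,y)\in\R^m\times\R^{n'},\qquad n'=n-m,\qquad j=k-m.
\end{equation}
The equation $s=m$ says that $n'=2jq/k$. Scale so that $d_m=1$, and take
\[
 v=\sum_{i\le m}\frac{t_i^2}{d_i^2}+\frac{\log\varrho}{\Lambda}-1,
 \qquad\varrho^2=1+|y|^2.
\]
Concavity of $\log\varrho$ in $|y|^2$ gives $\{v<0\}\subset E$. With
$b=1/(\Lambda\varrho^2)$, the eigenvalues of $D^2v$ are the numbers
$2/d_i^2\ge2$, then $b$ repeated $n'-1$ times, and $b(2\varrho^{-2}-1)$.
Hence
\[
 S_k(D^2v)=\frac{2^mb^j}{\pi_m^2}\Big\{\tbinom{n'-1}{j}
 -\tbinom{n'-1}{j-1}
 +\varrho^{-2}\Big(2\tbinom{n'-1}{j-1}+O(\Lambda^{-1})\Big)\Big\}.
\]
As $n'\ge2j$, this is positive for large $\Lambda$. Raising the last
eigenvalue increases $S_k$ and leads into the positive cone, so
$D^2v\in\Gamma_k$. If $q>k$, the integral in \eqref{ex} is at most
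\[
 C\pi_m^{-\alpha q}\Lambda^{-jq/k}\int_{|y|<d_{m+1}}\varrho^{-n'}dy
 \le C\pi_m^{-\alpha q}\Lambda^{1-jq/k}.
\]
If $q=k$, the first two binomial coefficients cancel, and the extra factor
$\varrho^{-2}$ saves one power of $\Lambda$. This proves \eqref{ex}.

The earlier results closest to Theorem \ref{main} are in \cite{KT} itself.
For $q=k>n/2$, Section 3 of that paper expresses the best constant through
the Green's function of the $k$-Hessian operator, and then estimates it by
the diameter. Its Corollary 4.2 replaces the diameter by $|\Omega|^{1/n}$,
as in Cabr\'e \cite{Ca}, but with a constant depending on the ellipticity
ratio. Later work has concerned the exponent and lower order terms
\cite{T20,T26}. In particular, Pucci's conjecture on the sharp exponent
for uniformly elliptic operators has been proved by Chen, Trudinger and
Wang \cite{CTW} and by Hung and Wu \cite{HW}. Those estimates also depend
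on the ellipticity ratio, which is unbounded on $\Gamma_k^*$ for $k\ge2$.
We claim optimality only for convex domains. For other domains we use the
convex hull.

In Section 2 we state a stronger estimate in terms of potentials, deduce
\eqref{est} from it, and reduce it to a bound for Hessian equations in a
box. Section 3 contains four lemmas, and Section 4 proves that bound by
induction on the number of short sides. In Section 5 we obtain the optimal
estimate at each point of $\Omega$, and with it the sharp rate of decay at
the boundary.

\section{Reduction to Hessian equations in a box}

Let $0=d_0<d_1\le\dots\le d_k$, and let $\mu=\psi\,dx$ with $\psi\ge0$.
For $0\le m\le k-1$ define
\begin{equation}\label{W}
 \W_m[\psi]=\pi_m\sup_{x\in\R^n}\bigg\{\int_{d_m}^{2d_{m+1}}
 \Big(\frac{\mu(B_r(x))}{r^{n+m-2k}}\Big)^{\frac1{k-m}}\frac{dr}r
 \bigg\}^{k-m}.
\end{equation}
The exponents are those of the Wolff potential of the $(k-m)$-Hessian
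operator in $n-m$ variables. Integrating over $(d_{m+1},2d_{m+1})$ only,
we see that
\begin{equation}\label{top}
 \pi_m\,d_{m+1}^{2k-n-m}\sup_x\mu(B_{d_{m+1}}(x))\le C(n)\W_m.
\end{equation}
By covering, it follows that multiplying the upper limit in \eqref{W} by
$\lambda\ge1$ increases $\W_m$ by at most a factor $C(n,\lambda)$.

\begin{thm}\label{pot}
Suppose that $\Omega\subset\{|x_i|<d_i/2,\ i=1,\dots,k\}$. Then every
solution of \eqref{sub} satisfies
\[
 \big(\sup_\Omega u^+\big)^k\le C(n)\sum_{m=0}^{k-1}\W_m[g^k].
\]
\end{thm}

\begin{proof}[Proof of \eqref{est} from Theorem \ref{pot}]
By John's theorem, after a rigid motion the hypothesis holds with $d_i$
equal to $2n$ times the semi-axes. Since $\kappa$ is homogeneous, we may
ignore this factor. Normalize $\|g\|_{L^q}=1$. H\"older's inequality gives
$\mu(B_r(x))\le C(\pi_mr^{n-m})^{1-k/q}$, and so
\[
 \pi_mr^{2k-n-m}\mu(B_r(x))\le C(\pi_mr^{s-m})^{k\alpha}.
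\]
Thus $\W_m\le C(\pi_md_{m+1}^{s-m})^{k\alpha}$ for $m<s$, and
$\W_m\le C(\pi_md_m^{s-m})^{k\alpha}$ for $m>s$. Both bounds are at most
$C\pi_s^{k\alpha}$.

Now let $m=s\le k-1$ and $\Lambda=1+\log(d_{m+1}/d_m)$. The same
inequality gives $\W_m\le C\pi_m^{k\alpha}\Lambda^j$, which is the
required bound if $q=k$. If $q>k$, then
$\sigma=n+m-2k=n'(1-k/q)$ is positive. Let $r_i=2^id_m$. Let $g_0$ be the
$L^q$ norm of $g$ on $B_{r_0}(x)$, and $g_i$ its norm on
$B_{r_i}(x)\setminus B_{r_{i-1}}(x)$. Then
\[
 \pi_mr_i^{-\sigma}\mu(B_{r_i}(x))
 \le C\pi_m^{k\alpha}\sum_{l\le i}2^{-\sigma(i-l)}g_l^k.
\]
Raise this to the subadditive power $1/j$ and sum over $i\le C\Lambda$.
Since $\sum g_l^q\le1$, H\"older's inequality yields
\[
 \W_m\le C\pi_m^{k\alpha}\sup_x\Big(\sum_{l\le C\Lambda}g_l^{k/j}\Big)^j
 \le C\pi_m^{k\alpha}\Lambda^{j-k/q},
\]
as required.
\end{proof}

We write $F_k[v]=S_k(D^2v)$. A function is $k$-convex if
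$D^2v\in\G_k$, in the viscosity sense when $v$ is merely continuous. We
use the following known facts, for which \cite{Wa} is a general reference.

\smallskip
(a) The cone $\Gamma_k$ is convex, and is the component of $\{S_k>0\}$
containing the positive matrices. The complete polarization of $S_k$ is
nonnegative on $\G_k$ \cite{Ga}. In particular $S_k$ is superadditive
there. The restriction of a quadratic form in $\G_k$ to a subspace of
codimension $m<k$ belongs to $\G_{k-m}$.

(b) In a smooth uniformly convex domain, the equation $F_k[v]=\psi$ with
zero boundary values has a $k$-convex solution, smooth up to the boundary,
whenever $\psi$ is smooth and positive on the closure \cite{CNS}.

(c) For continuous $k$-convex $v$, $F_k[v]$ extends to a measure
$\mu_k[v]$, which is weakly continuous under locally uniform convergence
and obeys the comparison principle. If $v\le w$ in a bounded open set $E$
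and $v=w$ continuously on $\partial E$, then
$\mu_k[w](E)\le\mu_k[v](E)$ \cite{TW1}.

(d) If $v\le0$ is $k$-convex in $B_{3r}(x)\subset\R^n$, then
\begin{equation}\label{lab}
 -v(x)\le C_1\inf_{B_r(x)}(-v)+C_1\int_0^{2r}
 \Big(\frac{\mu_k[v](B_\tau(x))}{\tau^{n-2k}}\Big)^{1/k}\frac{d\tau}\tau.
\end{equation}
This is Labutin's estimate \cite{La}; see also \cite[Section 7]{PV}. For
$k>n/2$ it holds without the integral, by comparison with
$|\cdot-x|^{2-n/k}$. We fix $C_1=C_1(n)$ so that it is valid for all
orders in all dimensions up to $n$.

\smallskip
Let $Q=\{|x_i|<d_i,\ i=1,\dots,n\}$ be a box, let
$\gamma(x)=\max|x_i|/d_i$, and let $0\le\psi\in C_0^\infty(\frac12Q)$.
Choose smooth uniformly convex domains with
$\overline Q\subset Q_\eps\subset(1+\eps)Q$, and use (b) to solve
\[
 F_k[v_\eps]=\psi+\eps\ \text{ in }Q_\eps,\qquad
 v_\eps=0\ \text{ on }\partial Q_\eps.
\]
Then $v_\eps\le0$, and comparison with a quadratic shows that
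$M_\eps=\sup|v_\eps|$ is bounded as $\eps\to0$. Let
$e_\eps=\eps^{1/k}(|x|^2-(\diam Q)^2)$. In
$Q_\eps\cap\{\pm x_i>d_i/2\}$, the function
$2M_\eps(\pm x_i/d_i-1-\eps)+e_\eps$ is a lower barrier. Hence
$v_\eps\ge2M_\eps(\gamma-1)-o(1)$ on $\overline Q$, and in particular
$v_\eps\to0$ uniformly on $\partial Q$. Comparing $v_\eps+e_{\eps'}$ with
$v_{\eps'}$ in $Q$, we see that $v_\eps$ converges uniformly on
$\overline Q$. The limit $v$ satisfies
\begin{equation}\label{box}
 \mu_k[v]=\psi\,dx,\qquad 2M(\gamma-1)\le v\le0\quad\text{in }Q,
 \qquad M=\sup_Q|v|.
\end{equation}
We call $v$ the \emph{solution in $Q$ with density $\psi$}.

\begin{prop}\label{prop}
Let $0\le m\le k-1$ and $d_1\le\dots\le d_{m+1}=\dots=d_n$. Then
\[
 M^k\le C(n)\sum_{i=0}^m\W_i[\psi].
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{pot} from Proposition \ref{prop}]
The comparison argument is that of \cite[Section 2]{KT}. Let $S_k^+$ equal
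$S_k$ on $\G_k$ and zero elsewhere. This function is continuous, and the
definition of $\rho_k^*$ gives $S_k^+(-D^2u)\le g^k$.

Suppose that $U=\sup u>0$. After a translation, $U$ is attained at a point
with $x_i=0$ for $i>k$. Choose $c=c(n)>0$ with
$\diag(I_k,-cI_{n-k})\in\Gamma_k$, and put
\[
 \tilde u=u+\frac U{nd_k^2}\Big(\sum_{i\le k}x_i^2-c\sum_{i>k}x_i^2\Big)
 -\frac U2.
\]
Then $\sup\tilde u\ge U/2$, and $\tilde u\le-U/4$ on $\partial\Omega$. The
compact set $E=\{\tilde u\ge0\}\subset\Omega$ lies in $\frac12Q$, where
$Q$ has half-sides $d_1,\dots,d_{k-1},Cd_k,\dots,Cd_k$.

Given $\eta>0$, choose $\psi\in C_0^\infty(\frac12Q)$ with
$0\le\psi\le g^k+\eta$ everywhere and $\psi\ge S_k^+(-D^2u)$ on $E$. A
positive maximum of $\tilde u+v_\eps$ over $E$ would be interior. There
(a) would give $S_k^+(-D^2u)\ge F_k[v_\eps]=\psi+\eps$, which is false.
Hence $U/2\le M$. Now apply the proposition with $m=k-1$, use the remark
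after \eqref{top}, and let $\eta\to0$.
\end{proof}

\section{Auxiliary estimates}

In this section and the next, $C$ and $c$ denote positive constants
depending only on $n$, and $\av hE$ is the mean value of $h$ over $E$. Let
$[v_1,\dots,v_k]$ be the symmetric multilinear form with
$[v,\dots,v]=F_k[v]$. It can be written as $T\cdot D^2v_1$, where the
symmetric matrix field $T=T(v_2,\dots,v_k)$ is divergence free. If
$v_2,\dots,v_k$ are $k$-convex, then $T\in\Gamma_k^*$ by (a), and in
particular $T\ge0$.

The first lemma is the Chern--Levine--Nirenberg argument, carried out in a
box.

\begin{lem}\label{cln}
Let $R$ be a box and $\ell$ the product of its $k$ smallest half-sides. If
$v_1,\dots,v_k$ are smooth and $k$-convex in the doubled box $2R$, then
\[
 \int_R[v_1,\dots,v_k]\le C|R|\,\ell^{-2}\prod_i\sup_{2R}|v_i|.
\]
\end{lem}

\begin{proof}
Let $R=\{|x_i|<\ell_i\}$ and $\beta=\sum x_i^2/\ell_i^2$. A cutoff $\chi$
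between $R$ and $(1+1/k)R$ can be chosen with $\pm D^2\chi\le CD^2\beta$.
Then
\[
 \int\chi[v_1,\dots,v_k]=\int v_1[\chi,v_2,\dots,v_k]
 \le C\sup_{2R}|v_1|\int_{(1+1/k)R}[\beta,v_2,\dots,v_k].
\]
Repeat this for $v_2,\dots,v_k$ and use $F_k[\beta]\le C\ell^{-2}$.
\end{proof}

By mollification and (c), the lemma also bounds $\mu_k[v](R)$ for
continuous $v$.

For the rest of this section, $1\le m\le k-1$ and we use the notation
\eqref{split}. We put $X=\{|t_i|<d_i,\ i\le m\}$, and $B_r$ denotes a ball
in $\R^{n'}$. Mollifiers are smooth, nonnegative, radial and supported in
the unit ball. By (a), a $k$-convex function is subharmonic in $y$, so it
lies below its mollifications in $y$. These are again $k$-convex.

The next lemma is a quantitative form of the weak continuity theorem of
Trudinger and Wang \cite{TW2}, uniform in the shape of $X$. As in their
work, it rests on a gradient bound. We obtain this bound by reflection.

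\begin{lem}\label{moll}
Let $Z=X\times B_r$ with $r\ge d_m$. Let $v$ be smooth and $k$-convex in
$\R^n$, with $|v|\le1$ on $20nZ$. Suppose that $v$ is independent of $y$
on $\{t\notin X,\ y\in B_{3r}\}$. If $w$ is the mollification of $v$ in
$y$ at scale $\delta r$, $0<\delta\le1$, then
\[
 \int_ZF_k[w]\le\int_{2Z}F_k[v]+C\delta\,\pi_m^{-1}r^{n'-2j}.
\]
\end{lem}

\begin{proof}
Centre $B_r$ at the origin and put $\mathcal M=\pi_m^{-1}r^{n'-2j}$. Let
$T=T(v_2,\dots,v_k)$, where each $v_i$ is $v$ or $w$, and let
$h(t,y)=v(t,y+z)$ with $|z|\le r$. We claim that
\begin{equation}\label{grad}
 \int_{2Z}|D_yh|\,\tr T_{yy}\le Cr\mathcal M.
\end{equation}
Take a unit vector $e\in\R^{n'}$ and $|a|<2r$. Let $h^*$ be the reflection
of $h$ in the hyperplane $H=\{y\cdot e=a\}$, and set
\[
 b=h-h^*,\qquad h_\eta=\tfrac12\big(h+h^*+\sqrt{b^2+\eta^2}\big).
\]
Then $D^2h_\eta$ is a convex combination of $D^2h,D^2h^*\in\G_k$, plus the
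term $\frac12\eta^2(b^2+\eta^2)^{-3/2}Db\otimes Db$. Let $\zeta$ be a
cutoff between $2Z$ and $3Z$. Lemma \ref{cln} gives, for $\eta\le1$,
\[
 \int\zeta\,\frac{\eta^2\,T(Db,Db)}{2(b^2+\eta^2)^{3/2}}
 \le\int\zeta\,T\cdot D^2h_\eta=\int h_\eta\,T\cdot D^2\zeta
 \le C\mathcal M.
\]
On $H$ we have $b=0$ and $Db=2(D_eh)e$. Rescale the variable normal to $H$
by $\eta$ and let $\eta\to0$. Fatou's lemma gives
\[
 2\int_H\zeta\,|D_eh|\,T(e,e)\le C\mathcal M.
\]
Integrate in $a$ and average over $e$. Since $T\ge0$, the average of
$|e\cdot\xi|\,T(e,e)$ is at least $c|\xi|\tr T_{yy}$. This proves
\eqref{grad}.

Now let $\chi=\chi_1(t)\chi_2(y)$ be a cutoff between $Z$ and $2Z$. By
multilinearity, $\int\chi(F_k[w]-F_k[v])$ is a sum of $k$ terms of the
form $\int(w-v)\,T\cdot D^2\chi$. In $2Z$ the function $w-v$ vanishes
unless $t\in X$, and there $\chi_1=1$. So each term is at most
$Cr^{-2}\int_{2Z}|w-v|\tr T_{yy}$. Finally, $|w-v|$ is at most $\delta r$
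times an average of $|D_yh|$ over translates $h$ as above, and
\eqref{grad} completes the proof.
\end{proof}

The third lemma will let us eliminate the variables $t$.

\begin{lem}\label{schur}
There is $C_0=C_0(n)$ with the following property. Let $N\in\G_k$ with
$\|N_{yy}\|\le b$, where $b>0$. Let $a\ge C_0b$ and
$C_0b^2/a\le a'\le b$, and put $H=N+\diag(aI_m,a'I_{n'})$. Then
$H_{tt}>0$, the Schur complement $Y=H_{yy}-H_{yt}H_{tt}^{-1}H_{ty}$
belongs to $\G_j$, and
\[
 \big(S_j(Y)-Cb^{j+1}/a\big)\det H_{tt}\le S_k(H).
\]
\end{lem}

\begin{proof}
The $n'$ smallest eigenvalues of $N$ are at most $b$ by the minimax
principle, and their sum is nonnegative by (a). Thus $N\ge-nbI$ and
$H_{tt}\ge\frac a2I$. Put
\[
 N'=N+\diag(aI_m,0),\qquad B=-H_{tt}^{-1}H_{ty},\qquad
 Y'=Y-a'I=N_{yy}-B^TH_{tt}B.
\]
Then $Y'(y,y)$ is the value of the form $N'$ at $(By,y)$. It follows that
$-nbI\le Y'\le bI$, and hence $\|B\|^2\le Cb/a$. In an orthonormal basis,
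the restriction of $N'$ to the graph of $B$ has the matrix
\[
 (I+B^TB)^{-1/2}\,Y'\,(I+B^TB)^{-1/2}.
\]
This matrix lies in $\G_j$ by (a), and differs from $Y'$ by at most
$Cb^2/a\le a'$. Therefore $Y\in\G_j$.

The principal $k\times k$ minors of $H$ which contain all the $t$ indices
sum to $S_j(Y)\det H_{tt}$. Consider a principal minor which omits $l\ge1$
of them. Its $t$ block has determinant at most $(2/a)^l\det H_{tt}$. The
Schur complement of this block has size $j+l$ and lies between the
corresponding submatrices of $Y$ and $H_{yy}$, so its norm is at most
$Cb$. The minor is therefore at most $Cb^j(b/a)^l\det H_{tt}$ in absolute
value.
\end{proof}

The last lemma is proved by the two-point method of Ishii and Lions
\cite{IL}, with only the variables $y$ doubled.

\begin{lem}\label{holder}
Let $v$ be the solution in a box $Q\supset X\times B_R(y_0)$ with density
$\psi$, where the first $m$ half-sides of $Q$ are those of $X$, and let
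$M=1$. Let $z$ be smooth and $k$-convex on
$\overline X\times\overline B_R(y_0)$, with $F_k[z]\ge\psi$ and $z\le0$.
Then, on this set,
\[
 v(t,y)-v(t,y_0)\le68n\,(|y-y_0|/R)^{1/2}+\sup|z|.
\]
\end{lem}

\begin{proof}
By translation and scaling we take $y_0=0$ and $R=1$. On
$\overline X\times\overline B_1\times\overline B_1$ consider
\[
 \Phi=v_\eps(t,y)-v_\eps(t,y')+z(t,y')-68n|y-y'|^{1/2}-8|y'|^2.
\]
It suffices to show that $\limsup_{\eps\to0}\max\Phi\le0$, and then to put
$y'=0$. Suppose instead that $\max\Phi$ stays above a positive number
along a sequence $\eps\to0$, and consider a maximum point for small
$\eps$. Since $v=0$ for $t\in\partial X$, we have $t\in X$. Since
$-2\le v_\eps\le0$ and $z\le0$, we have $|y'|<1/2$ and $0<|y-y'|<1/2$.
Thus the point is interior. Put
\begin{gather*}
 N=D^2v_\eps(t,y),\qquad N'=D^2(v_\eps-z)(t,y'),\\
 e=\Big(0,\frac{y-y'}{|y-y'|}\Big),\qquad O=I-2e\otimes e,\qquad
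 \sigma=17n|y-y'|^{-3/2}\ge17n.
\end{gather*}
Move the pair of points in the directions $(e,0)$, $(\xi,\xi)$ and
$(O\xi,\xi)$, each of which keeps their $t$ coordinates equal. The second
derivative test gives
\[
 N(e,e)\le-\sigma,\qquad N\le N'+16I,\qquad
 ONO+4\sigma\,e\otimes e\le N'+16I.
\]
The matrix $\bar N=\frac12(N+ONO)\in\Gamma_k$ has eigenvector $e$, with
eigenvalue at most $-\sigma$. Along the path
$\bar N+\tau(e\otimes e-I/n)$, $0\le\tau\le\sigma$, this eigenvalue
$\lambda_e$ stays negative. Let $\lambda'$ denote the other eigenvalues.
While the path is in $\Gamma_k$ we have
\[
 0<S_{k-1}=S_{k-1}(\lambda')+\lambda_eS_{k-2}(\lambda')
 \le S_{k-1}(\lambda'),
\]
and so
\[
 \frac{dS_k}{d\tau}=S_{k-1}(\lambda')-\frac{n-k+1}nS_{k-1}\ge0.
\]
Hence the path never leaves $\Gamma_k$. As
$N'-I\ge\bar N+\sigma(e\otimes e-I/n)$, we obtain $N'-I\in\Gamma_k$.
Superadditivity now gives $F_k[v_\eps]\ge F_k[z]+1\ge\psi+1$ at $(t,y')$,
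a contradiction for small $\eps$.
\end{proof}

\section{The potential estimate}

We now prove Proposition \ref{prop} by induction on $m$. The idea is that,
at scales between $d_m$ and $d_{m+1}$, the Legendre transform of $v$ in
$t$ is nearly $(k-m)$-convex in $y$. This is an approximate analogue of
Kiselman's minimum principle \cite{Ki}.

Normalize $M=1$, and write $\mu=\psi\,dx$ and
$\omega=\sum_{i\le m}\W_i[\psi]$. We must show that $\omega$ is bounded
below by a positive constant depending only on $n$. By \eqref{box}, $v$
takes the value $-1$ at a point $x_0\in\frac12\overline Q$.

\medskip\noindent\emph{Step 1. The mean value, and the case $m=0$.}
For $\tau>0$ let $h=\tau(\sum x_i^2/d_i^2-2n)$, which is negative on
$\overline Q$, and let $E=\{x\in Q\mid v<h\}$. By (c) and \eqref{top},
\[
 \tau^k\pi_k^{-2}|E|\le\int_EF_k[h]\le\mu(Q)\le C\omega\,\pi_k^{-2}|Q|.
\]
Since $|v|\le2n\tau$ on $Q\setminus E$, the choice
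$\tau=\omega^{1/(k+1)}$ gives
\begin{equation}\label{mean}
 \av{|v|}Q\le C\omega^{1/(k+1)}.
\end{equation}
If $m=0$, then \eqref{lab} at $x_0$ with $r=d_1/6$ gives
$1\le C\omega^{1/(k+1)}+C\omega^{1/k}$, and we are done.

From now on $m\ge1$, and the proposition is known for $m-1$. Scale so that
$d_m=1$. Write $x_0=(t_0,y_0)$, and centre all balls
$B_r\subset\R^{n'}$ at $y_0$. Fix an integer $J=J(n)\ge4(16C_1+1)$, and
set
\[
 r_i=2^ir_0,\qquad\delta_i=r_i^{-1/(j+3)}.
\]
We shall choose $r_0$ large, then $R$ large, and finally suppose that
$\omega$ is small, all in terms of $n$. The constants $C,c$ do not depend
on $r_0$ or $R$.

\medskip\noindent\emph{Step 2. The first scales.}
Let $Q'$ be the box with half-sides $d_1,\dots,d_{m-1},4R,\dots,4R$. By
the inductive hypothesis and the remark after \eqref{top}, a solution in a
translate of $Q'$ with density at most $\psi$ is bounded by
$C(R)\omega^{1/k}$.

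If $d_{m+1}\le4R$, then $Q\subset Q'$ and comparison gives
$1\le C(R)\omega^{1/k}$, as desired. So assume that $d_{m+1}>4R$. Multiply
$\psi$ by a cutoff in $y$ between $B_R$ and $B_{2R}$, and solve in
$Q'+(0,y_0)$. The smooth approximations of this solution can serve as $z$
in Lemma \ref{holder}. For $R$ large and then $\omega$ small, we obtain
\begin{equation}\label{start}
 v(t_0,y)<-3/4\qquad\text{for }y\in\overline B_{r_J}.
\end{equation}
Let $I$ be the largest index with $40r_I\le d_{m+1}$. We take $R$ so large
that $I\ge2J+4$.

\medskip\noindent\emph{Step 3. Extension.}
Extend $v$ by $2(\gamma-1)$ outside $Q$. At points of $\partial Q$ the
extension is touched from below by this convex function, so it is
$k$-convex in $\R^n$. We claim that
\begin{equation}\label{nomass}
 \mu_k[v]=\mu\qquad\text{in }\Sigma=\R^m\times(-d_{m+1},d_{m+1})^{n'}.
\end{equation}
In $\Sigma\setminus\overline Q$ the function $v$ depends on only $m<k$
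variables, so it has no mass there. The set $\Sigma\cap\partial Q$ is a
union of relatively open faces of codimensions $l\le m$. Around a point of
such a face, take a box with $l$ normal sides of length $\eta$ and with
its other sides small and fixed. By \eqref{box}, $v=O(\eta)$ on the
doubled box. Lemma \ref{cln} bounds the mass of the box by
$O(\eta^{l}\eta^{-2l}\eta^k)$, which tends to zero with $\eta$. This
proves \eqref{nomass}.

For $0\le i\le I$ put
\[
 b_i=\pi_mr_i^{2j-n'}\mu(\R^m\times B_{16r_i}).
\]
For large $r_0$, the mass in question lies within distance $17r_i$ of
$x_0$. Since $n'-2j=n+m-2k$, definition \eqref{W} gives
\begin{equation}\label{sum}
 \sum_{i=0}^Ib_i^{1/j}\le C\omega^{1/j}.
\end{equation}
Let $\bar v\ge v$ be a mollification of $v$ in all variables. We take its
scale so small that $\bar v\le v+1/2$, that \eqref{start} holds for
$\bar v$, that $\bar v$ is independent of $y$ where $t\notin3X$ and
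$y\in B_{24r_I}$, and that
\begin{equation}\label{smooth}
 \pi_mr_i^{2j-n'}\int_{6X\times B_{16r_i}}F_k[\bar v]\le b_i+\delta_i,
 \qquad0\le i\le I.
\end{equation}
The last condition can be met by \eqref{nomass} and weak continuity. Note
that $|\bar v|\le2\lambda$ on $\lambda Q$ for all $\lambda\ge1$.

\medskip\noindent\emph{Step 4. Legendre transforms.}
Let $w_i$ be the mollification of $\bar v$ in $y$ at scale $\delta_ir_i$,
and put
\[
 V_i=w_i+\delta_i\big(|t|^2+|y-y_0|^2/r_i^2\big)
 \qquad\text{on }5X\times B_{16r_i}.
\]
Then $v\le V_i\le C$. We apply Lemma \ref{schur} to $N=D^2w_i$, with
\[
 b=C(\delta_ir_i)^{-2},\qquad a=2\delta_i,\qquad a'=2\delta_ir_i^{-2}.
\]
Its hypotheses hold for large $r_0$, because
\[
 b/a\le C\delta_i^{2j+3},\qquad b^2/a\le C\delta_i^{2j+1}r_i^{-2}.
\]
Also $b^{j+1}/a\le C\delta_i^3r_i^{-2j}$. In particular
$D_t^2V_i>0$.

Let $P=\{p\in\R^m\mid|p_l|<1/(24nd_l)\}$. Then $|P|=c/\pi_m$, and
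$|p\cdot t|\le1/8$ for $p\in P$, $t\in3\overline X$. For $p\in P$ and
$y\in B_{16r_i}$ define
\[
 \varphi_i(p,y)=\min_{t\in3\overline X}\big(V_i(t,y)-p\cdot t\big).
\]
We have $V_i\ge4$ for $t\in\partial(3X)$ and $V_i(0,y)\le1$. So the
minimum is attained at a unique interior point, where $p=D_tV_i$, and
$|\varphi_i|\le2$. Consequently $\varphi_i$ is smooth, and
$D_y^2\varphi_i$ is the Schur complement of $D_t^2V_i$ in $D^2V_i$. By
Lemma \ref{schur}, $\varphi_i(p,\cdot)$ is $j$-convex. Moreover, the
change of variables $dp=\det D_t^2V_i\,dt$ gives
\[
 \int_PS_j(D_y^2\varphi_i)\,dp\le\int_{3X}F_k[V_i]\,dt
 +C\delta_ir_i^{-2j}|P|.
\]
We integrate this over $B_{8r_i}$. By Lemma \ref{cln} we may replace $V_i$
by $w_i$. By Lemma \ref{moll}, with $Z=3X\times B_{8r_i}$, we may then
replace $w_i$ by $\bar v$ and $Z$ by $2Z$. Each step costs at most
$C\delta_i\pi_m^{-1}r_i^{n'-2j}$. With \eqref{smooth} we arrive at
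\begin{equation}\label{nu}
 \av{\nu_i}P\le C(b_i+\delta_i),\qquad\text{where}\quad
 \nu_i(p)=r_i^{2j-n'}\int_{B_{8r_i}}S_j(D^2_y\varphi_i)\,dy.
\end{equation}

\medskip\noindent\emph{Step 5. Neighbouring scales.}
Call $\rho$ \emph{admissible} for $i$ if $2^{-J-1}r_i\le\rho\le8r_i$. We
claim that if $\rho$ is admissible for both $i$ and $l$, then for each
$p\in P$,
\begin{equation}\label{near}
 \sup_{B_\rho}\varphi_i\le\sup_{B_{2\rho}}\varphi_l+C\delta_i^{1/k}.
\end{equation}
Integrate $w_i-\bar v\ge0$ against a cutoff in $y$ at scale $\rho$, and
move the mollifier onto the cutoff. This gives
$\av{|V_i-\bar v|}{4X\times B_{2\rho}}\le C\delta_i$. The same holds for
$V_l$, since $\delta_l\le C\delta_i$.

The functions $V_i$ and $V_l$ are bounded and convex in $t$ on $5X$. They
are therefore Lipschitz on $4X$, with constant $C$, in the variables
$t_1/d_1,\dots,t_m/d_m$. Any function $h$ with this Lipschitz bound and
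$|h|\le C$ satisfies
\begin{equation}\label{lip}
 \sup_{4X}|h|^{m+1}\le C\av{|h|}{4X}.
\end{equation}
Apply this to $V_i-V_l$ for each $y$, and use Jensen's inequality. We get
\[
 \av{|\varphi_i-\varphi_l|}{B_{2\rho}}\le C\delta_i^{1/(m+1)}
 \le C\delta_i^{1/k}.
\]
Since $\varphi_i$ is subharmonic in $y$, the mean value inequality on
balls of radius $\rho$ gives \eqref{near}.

\medskip\noindent\emph{Step 6. Summation.}
Fix $p\in P$ and $J\le i\le I-4$. Write
$\Phi(\tau)=\sup_{B_\tau}\varphi_i$, $r=r_i$ and $\rho=r_{i-J}/2$. At each
$y\in B_\rho$ apply \eqref{lab}, of order $j$ in $\R^{n'}$ and with radius
$2r$, to the function $\varphi_i-\Phi(8r)$. This is legitimate because
$B_{6r}(y)\subset B_{8r}$, and we have $B_{2r}(y)\supset B_r$.

Now average over $y\in B_\rho$. For $\tau\le4r$, the mean of
$\int_{B_\tau(y)}S_j(D_y^2\varphi_i)$ is at most
$(\tau/\rho)^{n'}r^{n'-2j}\nu_i$. By Jensen's inequality, the mean of the
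potential is thus at most $C\nu_i^{1/j}$. Hence
\[
 \Phi(r)-\Phi(\rho)\le\Phi(8r)-\Phi(\rho)
 \le C_1\big(\Phi(8r)-\Phi(r)\big)+C\nu_i^{1/j}.
\]
We estimate $\Phi(\rho)$ and $\Phi(8r)$ from above by \eqref{near}, with
$l=i-J$ and $l=i+4$ respectively. Let $a_i$ be the mean over $p\in P$ of
$\sup_{B_{r_i}}\varphi_i$. Averaging in $p$ and using \eqref{nu}, we
obtain
\[
 a_i-a_{i-J}\le C_1(a_{i+4}-a_i)+C\big(b_i^{1/j}+\delta_i^{1/k}\big).
\]
Sum over $J\le i\le I-4$. The differences telescope, and $|a_i|\le2$. By
\eqref{sum},
\[
 \sum_{i=I-3-J}^{I-4}a_i-\sum_{i=0}^{J-1}a_i
 \le16C_1+C\big(\omega^{1/j}+\delta_0^{1/k}\big)\le16C_1+1\le\frac J4,
\]
provided $r_0$ is large and $\omega$ is small.

By \eqref{start}, $a_i\le-3/4+1/8+C\delta_0\le-1/2$ for $i<J$. It follows
that $a_i\le-1/4$ for some $i\ge I-3-J$. For this $i$ and some $p\in P$ we
have $\varphi_i\le-1/4$ on $B_{r_i}$. Therefore
\[
 \min_{t\in3\overline X}V_i(t,y)\le-1/8\qquad\text{for every }y\in B_{r_i}.
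\]
Apply \eqref{lip} to the negative part $V_i^-$. Since $v\le V_i$, $v\ge0$
outside $Q$, and $r_i\ge c\,d_{m+1}$, we conclude that
\[
 \int_Q|v|\ge\int_{4X\times B_{r_i}}V_i^-\ge c\,\pi_mr_i^{n'}\ge c|Q|.
\]
For small $\omega$ this contradicts \eqref{mean}. Proposition \ref{prop}
is proved, and with it Theorems \ref{pot} and \ref{main}. \qed

\section{Pointwise estimates}

For a point $x$ of a convex domain $K$, let
\[
 K_x=K\cap(2x-K)
\]
be the Macbeath region, the largest subset of $K$ symmetric about $x$. For
$q<n$ this region alone determines the best bound for $u(x)$.

\begin{thm}\label{point}
In addition to the hypotheses of Theorem \ref{main}, let $q<n$. Then
\begin{equation}\label{pt}
 u(x)\le C\,\kappa(K_x)\,
 \Big\|\frac{f^+}{\rho_k^*(\A)}\Big\|_{L^q(\Omega)}
 \qquad\text{for all }x\in\Omega,
\end{equation}
where $C$ depends only on $n$ and $q$. If $\Omega=K$, then for each
$x\in\Omega$ there are smooth $\A,u,f$ with
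$u(x)\ge C^{-1}\kappa(K_x)\|g\|_{L^q(\Omega)}>0$.
\end{thm}

\begin{proof}
The John ellipsoid of $K_x$ is centred at $x$ and lies in $K$. So the
second assertion follows from the examples \eqref{ex}.

For \eqref{pt} we enclose caps of $K$ in dilates of $K_x$, in the manner
of \cite{ELR}. Take $x=0$. Let $p$ be the centroid of the polar body
$K^\circ$, and put $\ell(z)=1-p\cdot z$, which is nonnegative on
$\overline K$. For $\xi\in K^\circ$, Minkowski's theorem on centroids
gives $p-(\xi-p)/n\in K^\circ$. Hence
\[
 -\xi\cdot z\le(n+1)\ell(z)-1\qquad\text{for }z\in K,\ \xi\in K^\circ.
\]
It follows that $K\cap\{\ell<\lambda\}\subset(n+1)\lambda K_0$ for
$\lambda\ge1$.

Let $U(\lambda)$ be the maximum of $u^+$ on
$\overline\Omega\cap\{\ell\le\lambda\}$. The function
$u-U(\lambda)\ell/\lambda$ satisfies \eqref{sub} in
$\Omega\cap\{\ell<\lambda\}$. Since $\kappa$ is homogeneous of degree
$2-n/q$, Theorem \ref{main} gives, for $\lambda\ge2$,
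\[
 U(\lambda/2)\le\tfrac12U(\lambda)
 +C\lambda^{2-n/q}\kappa(K_0)\|g\|_{L^q}.
\]
As $U$ is bounded, iteration yields
\[
 u(0)\le U(1)\le C\kappa(K_0)\|g\|_{L^q}\sum_{i\ge1}2^{i(1-n/q)},
\]
and the series converges because $q<n$.
\end{proof}

Theorem \ref{point} is the counterpart of Aleksandrov's pointwise estimate
by the volume of the polar body, which is the case $q=k=n$. Some upper
bound on $q$ is needed. For the Laplacian in a ball and $q>n$, \eqref{pt}
would force $u(x)=o(\dist(x,\partial\Omega))$ for positive solutions,
contrary to the Hopf lemma.

The shortest semi-axis of $K_x$ is at most $\dist(x,\partial K)$, and the
others are at most $\diam K$. Inserting these bounds in \eqref{kappa}
gives the behaviour at the boundary.

\begin{cor}
Let $\Omega$ be convex with $\diam\Omega\le1$, let $k\le q$ and
$n/2<q<n$, and put $\delta=\dist(x,\partial\Omega)$. Then every solution
of \eqref{sub} satisfies
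\[
 u(x)\le C(n,q)\,\|g\|_{L^q(\Omega)}\times
 \begin{cases}
 \delta^{2-n/q}&\text{if }s<1,\\
 \delta^{2-n/q}\,(1+|\log\delta|)^{\theta}&\text{if }s=1,\\
 \delta^{2/k-1/q}&\text{if }s>1.
 \end{cases}
\]
\end{cor}

By the second part of Theorem \ref{point}, each of these rates is sharp as
$x$ approaches the centre of a face of a cube. For $n/2<q=k<n$ the rate is
$\delta^{1/k}$, except when $2k=n+1$, where it is
$\delta^{1/k}|\log\delta|^{1-1/k}$. Jin, Liu and Zhang \cite{JLZ} have
found a similar transition between two H\"older exponents for complex
Hessian equations on compact K\"ahler manifolds.

\end{document}
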